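\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{A short proof of the Weyl tensor estimate for the eigenvalues of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedrich and Kirchberg bounded the square of the Dirac operator from below on
compact spin manifolds with divergence free Weyl tensor. We deduce their
estimate, in a stronger form, from one integral identity for the twistor
operator. The same integration by parts gives their estimate for a divergence
free curvature tensor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact Riemannian spin manifold $M^n$ whose scalar curvature has minimum
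$R_0$, the eigenvalues of the Dirac operator $D$ obey Friedrich's inequality
\cite{F1}
\[
\lambda^2\ \ge\ \frac{nR_0}{4(n-1)}\,.
\]
It has a conformal refinement \cite{Hi}, and it can be improved under holonomy
assumptions \cite{K1}, \cite{KSW}. Friedrich and Kirchberg \cite{FK1},
\cite{FK2} improved it under differential conditions on the curvature. For a
divergence free Weyl tensor $W$, their main theorem \cite[Theorem 3.1]{FK2}
states that
\begin{equation}\label{FK}
\lambda^2\ \ge\ \frac{nR_0}{4(n-1)}+
\frac{2\nu_0^2}{n\mu_0^2\Big(R_0+\sqrt{R_0^2+\frac{n-1}{n}
\big(\frac{4\nu_0}{\mu_0}\big)^2}\,\Big)}\,,
\end{equation}
where $\nu_0$ and $\mu_0$ measure the action of $W$ on spinors (see Section 2).
Kirchberg \cite[Section 4]{K2} later obtained a better constant. Both proofs,
the only ones known to us, deform the twistor operator by a curvature term
containing a real parameter. They derive a Weitzenb\"ock formula for the
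deformed operator, estimate an expression quadratic in $W$, and maximize a
rational function of the parameter.

In this note we dispense with these steps. Integrating the Ricci identity by
parts against $W$ produces a quadratic form in $\nabla\psi$. Our observation is
that this form depends, in \emph{both} of its arguments, only on the twistor
part of $\nabla\psi$. The Cauchy--Schwarz inequality then gives a bound which
is linear in $\nu_0/\mu_0$ and implies both \eqref{FK} and Kirchberg's
improvement. A variant of this bound is attained in every dimension $n\ge4$.
Section 4 treats the second estimate of \cite{FK2}, for a divergence free
curvature tensor, in the same way and without the auxiliary Weitzenb\"ock
formula from \cite{FK1} on which its original proof rests.

The integration by parts itself already occurs in the proof of
\cite[Lemma 3.1]{FK2}, and the factor $n-1$ in our norm estimate is that of
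\cite[Lemma 2.2]{K2}. Our identity is a quantitative form of the classical fact
that $W$ annihilates twistor spinors \cite{BFGK}. The proofs below use no result
of \cite{FK1}, \cite{FK2} or \cite{K2}.

\section{The action of the curvature on spinors}

Throughout, $M^n$ is a compact Riemannian spin manifold without boundary,
$n\ge4$, and $\lan\cdot,\cdot\ran$ is the real part of the Hermitian product on
the spinor bundle $S$. Indices refer to a local orthonormal frame
$(X_1,\dots,X_n)$, and $\nabla^2_{ij}$ is the tensorial second derivative. We
write $K_{ijkl}=g(K(X_i,X_j)X_k,X_l)$ for the curvature tensor, $R$ for the
scalar curvature, and $\DD_i\psi:=\nabla_i\psi+\frac1nX_i\cdot D\psi$ for the
components of the twistor operator. The endomorphisms
\[
C_{ij}:=\frac14\sum_{k,l}K_{ijkl}\,X_k\cdot X_l\,,\qquad
B_{ij}:=\frac14\sum_{k,l}W_{ijkl}\,X_k\cdot X_l
\]
of $S$ are skew-adjoint and antisymmetric in $i,j$. The following textbook
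formulas will be used (see \cite{F2}, \cite{BFGK}):
\begin{gather}
\nabla^2_{ij}\psi-\nabla^2_{ji}\psi=C_{ij}\psi\,,\qquad
\sum_iX_i\cdot C_{ij}=\tfrac12\Ric(X_j)\,,\label{ricci}\\
D^2=\nabla^*\nabla+\tfrac14R\,,\qquad
|\nabla\psi|^2=|\DD\psi|^2+\tfrac1n|D\psi|^2\,.\label{SL}
\end{gather}
As in \cite{FK2}, put $H:=-\sum_{i,j}B_{ij}^2\ge0$ and let $\nu_0$ be the
minimum over $M^n$ of the lowest eigenvalue of $H$. Let $\mu_0$ be the maximum
of the operator norm $\|B_{12}\|$ over all points and all orthonormal frames.
Thus $\mu_0>0$ unless $W\equiv0$.

In the Clifford element $\sum_{i,k,l}W_{ijkl}X_i\cdot X_k\cdot X_l$, the part of
degree three vanishes by the first Bianchi identity, and the part of degree one
vanishes because $W$ is trace free. Taking adjoints as well, we get
\begin{equation}\label{trace}
\sum_iX_i\cdot B_{ij}\ =\ 0\ =\ \sum_jB_{ij}\cdot X_j\,.
\end{equation}
At a given point, choose the frame so that the Schouten tensor
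$\frac1{n-2}\big(\Ric-\frac R{2(n-1)}\big)$ is diagonal, with eigenvalues
$\ell_i$. The definition of $W$ then reads
$K_{ijkl}=W_{ijkl}+(\ell_i+\ell_j)(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl})$,
so that
\begin{equation}\label{schouten}
C_{ij}-B_{ij}\ =\ \tfrac12\big(\ell_i\,X_j\cdot X_i-\ell_j\,X_i\cdot X_j\big)\,.
\end{equation}
Apply this to $\psi$, pair with $B_{ij}\psi$, and move the leftmost Clifford
factor to the other side. By \eqref{trace} the sum over $i,j$ is zero. Hence
\begin{equation}\label{CB}
\sum_{i,j}\lan C_{ij}\psi,B_{ij}\psi\ran\ =\ \sum_{i,j}|B_{ij}\psi|^2\ =\
\lan H\psi,\psi\ran\,.
\end{equation}

Finally, to an eigenvalue $\lambda$ of $D$ we attach the number
\[
z\ :=\ 4(n-1)\lambda^2-nR_0\,.
\]
If $D\psi=\lambda\psi$ and $\int|\psi|^2=1$, then \eqref{SL} gives
\begin{equation}\label{z}
\int|\DD\psi|^2\ =\ \frac{n-1}n\lambda^2-\frac14\int R|\psi|^2\ \le\ \frac z{4n}\,.
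\end{equation}
In particular $z\ge0$, which is Friedrich's inequality. We also note that
\begin{equation}\label{zR}
z+R_0\ =\ \frac{n-1}n\,(z+4\lambda^2)\ \ge\ \frac{n-1}n\,z\,.
\end{equation}

\section{The estimate for a divergence free Weyl tensor}

Suppose now that $\sum_i(\nabla_iW)_{ijkl}=0$, as is the case on every Einstein
manifold. Since Clifford multiplication is parallel, we also have
$\sum_i(\nabla_iB)_{ij}=0$.

\begin{lem}\label{key}
If $W$ is divergence free, then every spinor field $\psi$ satisfies
\[
\int\lan H\psi,\psi\ran\ =\ 2\int\sum_{i,j}\lan\DD_i\psi,B_{ij}\DD_j\psi\ran\,.
\]
\end{lem}

\begin{proof}
We use \eqref{ricci} and integrate by parts in the index $i$, that is, we apply
the divergence theorem to $\sum_{i,j}\lan\nabla_j\psi,B_{ij}\psi\ran X_i$:
\begin{equation}\label{parts}
\int\sum_{i,j}\lan C_{ij}\psi,B_{ij}\psi\ran
=2\int\sum_{i,j}\lan\nabla^2_{ij}\psi,B_{ij}\psi\ran
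=-2\int\sum_{i,j}\lan\nabla_j\psi,B_{ij}\nabla_i\psi\ran\,.
\end{equation}
The left side is $\int\lan H\psi,\psi\ran$ by \eqref{CB}. On the right,
exchanging $i$ and $j$ removes the sign. By \eqref{trace}, adding
$\frac1nX_k\cdot D\psi$ to $\nabla_k\psi$ in either argument does not change
the sum.
\end{proof}

For an eigenspinor with $\int|\psi|^2=1$, the lemma, the relation $B_{ii}=0$ and
\eqref{z} give
\begin{equation}\label{CS}
\nu_0\ \le\ 2\mu_0\int\sum_{i\ne j}|\DD_i\psi|\,|\DD_j\psi|\ \le\
2(n-1)\mu_0\int|\DD\psi|^2\ \le\ \frac{n-1}{2n}\,\mu_0\,z\,.
\end{equation}
This is the first assertion of our main theorem.

\begin{thm}\label{main}
Let the Weyl tensor of the compact spin manifold $M^n$ be divergence free and
not identically zero. Then every eigenvalue $\lambda$ of $D$ satisfies
\begin{equation}\label{linear}
\lambda^2\ \ge\ \frac{nR_0}{4(n-1)}+\frac{n}{2(n-1)^2}\cdot\frac{\nu_0}{\mu_0}\,.
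\end{equation}
In particular, the Friedrich--Kirchberg inequality \eqref{FK} holds. For
$R_0<0$, its right side is positive whenever $\nu_0>\frac n2|R_0|\mu_0$.
\end{thm}

\begin{proof}
Only the passage to \eqref{FK} remains. Put $w:=4\nu_0/\mu_0$. By \eqref{CS}
and \eqref{zR} we have $2z\ge\frac n{n-1}w$ and $2(z+R_0)\ge w$. Therefore
$2z+R_0\ge0$ and
\begin{equation}\label{root}
2z+R_0\ =\ \sqrt{R_0^2+4z(z+R_0)}\ \ge\ \sqrt{R_0^2+\tfrac n{n-1}w^2}\ \ge\
\sqrt{R_0^2+\tfrac{n-1}nw^2}\,.
\end{equation}
In terms of $\lambda$ this says
\begin{equation}\label{FK2}
\lambda^2\ \ge\ \frac{nR_0}{4(n-1)}+
\frac{\sqrt{R_0^2+\frac{n-1}nw^2}-R_0}{8(n-1)}\,,
\end{equation}
which is \eqref{FK} with the denominator rationalized. For $R_0<0$, the right
side is positive exactly when $R_0^2+\frac{n-1}nw^2>(2n-1)^2R_0^2$, that is,
when $w>2n|R_0|$.
\end{proof}

If $\nu_0=0$ and $R_0\le0$, the quotient in \eqref{FK} is undefined and is to be
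read as in \eqref{FK2}. The first inequality in \eqref{root} is Kirchberg's
improved estimate \cite[Corollary 4.1]{K2}. By \eqref{zR}, it is strict as soon
as $\nu_0>0$ and $\lambda\ne0$.

Lemma \ref{key} also leads to a sharp bound. Let $\rho_0$ be the maximum over
$M^n$ of the largest eigenvalue of the selfadjoint endomorphism
$(\varphi_i)\mapsto(\sum_jB_{ij}\varphi_j)$ of $TM^n\otimes S$. This
endomorphism is trace free, so $\rho_0>0$ unless $W\equiv0$. We may use $\rho_0$
in place of its upper bound $(n-1)\mu_0$ in \eqref{CS}, and obtain
\begin{equation}\label{sharp}
\lambda^2\ \ge\ \frac n{n-1}\Big(\frac{R_0}4+\frac{\nu_0}{2\rho_0}\Big)\,.
\end{equation}
For example, take $S^p\times S^q$ with $p,q\ge2$, $p+q=n$, and the product of
round metrics with $\Ric=g$. In an adapted frame
$B_{ij}=-\frac12w_{ij}X_i\cdot X_j$, where $w_{ii}=0$. For $i\ne j$, the number
$(n-1)w_{ij}$ equals $\frac q{p-1}$ on the first factor, $\frac p{q-1}$ on the
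second, and $-1$ for mixed pairs. The only positive eigenvalue of the matrix
$(w_{ij})$ is $\frac n{n-1}$, and
$\sum\lan\varphi_i,B_{ij}\varphi_j\ran
=\frac12\sum w_{ij}\lan X_i\cdot\varphi_i,X_j\cdot\varphi_j\ran$. Thus
\[
\rho_0=\frac n{2(n-1)}\,,\qquad
\nu_0=\frac14\sum_{i,j}w_{ij}^2=\frac{pq}{4(n-1)}\Big(\frac1{p-1}+\frac1{q-1}\Big)\,.
\]
The right side of \eqref{sharp} becomes $\frac{p^2}{4(p-1)}+\frac{q^2}{4(q-1)}$.
This is the sum of the lowest eigenvalues of $D^2$ on the two spheres, and hence
the lowest eigenvalue of $D^2$ on their product.

\begin{prop}
The bound \eqref{sharp} is attained on every Einstein product of two round
spheres of dimensions at least two.
\end{prop}

\section{The estimate for a divergence free curvature tensor}

We now assume $\sum_i(\nabla_iK)_{ijkl}=0$. Then $\sum_i(\nabla_iC)_{ij}=0$, and
$R=R_0$ is constant by the contracted Bianchi identity. Let $\kappa$ be the
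largest Ricci eigenvalue on $M^n$, and let $\sigma$ be the maximum of the
operator norm of the matrix $(K_{ijkl})_{i<j,\,k<l}$. Let $r_0$ be the minimum
of $|\Ric-\frac Rn|$. The constants of \cite[Section 4]{FK2} are
\begin{gather*}
a:=4n(n-1)\nu_0+\frac{(n-1)(n+2)}{n-2}\,r_0^2-R\Big(\kappa-\frac Rn\Big)\,,\qquad
b:=\frac{n^2}2\binom n2^3\sigma^2\,,\\
A_\pm:=\sqrt{b^2R^2+ab(a+R\kappa)}\pm bR\,.
\end{gather*}

\begin{lem}\label{key2}
If $K$ is divergence free, then for every eigenvalue $\lambda$ of $D$
\[
a-\kappa z\ \le\ 2\sqrt{b_0\,z(z+R)}\,,\qquad\text{where}\quad
b_0:=\frac{8(n-1)}{n^3}\,b\,.
\]
\end{lem}

\begin{proof}
Let $D\psi=\lambda\psi$ and $\int|\psi|^2=1$. By \eqref{SL},
$\int|\DD\psi|^2=\frac z{4n}$ and $\int|\nabla\psi|^2=\frac{z+R}{4(n-1)}$.
Consider the symmetric form
$Q(\varphi,\varphi'):=\sum_{i,j}\lan\varphi_i,C_{ij}\varphi'_j\ran$ on
$TM^n\otimes S$, and write $\nabla\psi=\DD\psi-\chi$ with
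$\chi_i:=\frac\lambda nX_i\cdot\psi$. The second formula in \eqref{ricci} gives
$2Q(\chi,\chi)=\frac{R\lambda^2}{n^2}|\psi|^2$. The computation \eqref{parts},
with $C$ in place of $B$, therefore yields
\begin{equation}\label{Cid}
\int\sum_{i,j}|C_{ij}\psi|^2\ =\ 2\int Q(\nabla\psi,\nabla\psi)\ =\
\frac{R\lambda^2}{n^2}+2\int Q(\DD\psi,\DD\psi-2\chi)\,.
\end{equation}
For the left side, \eqref{schouten} and \eqref{CB} show that
\[
\sum_{i,j}|C_{ij}\psi|^2-\lan H\psi,\psi\ran
=\frac14\sum_{i\ne j}(\ell_i+\ell_j)^2|\psi|^2
=\Big(\frac{|\Ric-\frac Rn|^2}{2(n-2)}+\frac{R^2}{4n(n-1)}\Big)|\psi|^2\,.
\]
For the right side we use
$\|C_{ij}\|\le\frac12\sum_{k<l}|K_{ijkl}|\le\frac12\binom n2^{1/2}\sigma$. Since
$\chi$ is orthogonal to $\DD\psi$, we also have $|\DD\psi-2\chi|\le2|\nabla\psi|$.
Estimating as in \eqref{CS}, we find
\[
|Q(\DD\psi,\DD\psi-2\chi)|\ \le\
(n-1)\binom n2^{1/2}\sigma\,|\DD\psi|\,|\nabla\psi|\,.
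\]
Insert both formulas into \eqref{Cid}, apply the Cauchy--Schwarz inequality and
multiply by $4n(n-1)$. As $b_0=\frac12n^2(n-1)^4\sigma^2$, the result is
\[
4n(n-1)\nu_0+\frac{2n(n-1)}{n-2}\,r_0^2-\frac Rn\,z\ \le\ 2\sqrt{b_0\,z(z+R)}\,.
\]
The left side exceeds $a-\kappa z$ by
$(n-1)r_0^2+(\kappa-\frac Rn)(z+R)\ge0$.
\end{proof}

Solving this inequality for $z$ gives \cite[Theorem 4.2]{FK2}.

\begin{thm}\label{second}
Let the curvature tensor of the non-flat compact spin manifold $M^n$ be
divergence free, and let $a>0$. Then every eigenvalue $\lambda$ of $D$ satisfies
\[
\lambda^2\ >\ \frac{nR}{4(n-1)}+\frac a{4(n-1)}\cdot\frac{A_-}{2ab+\kappa A_+}\,.
\]
\end{thm}

\begin{proof}
Since $a>0$, Lemma \ref{key2} excludes $z=0$. So $z>0$, and $z+R>0$ by
\eqref{zR}. Put $f(x):=\kappa x+2\sqrt{bx(x+R)}$ for $x\ge x_0:=\max(0,-R)$.
Because $b_0<b$, the lemma gives $f(z)>a$. Next, $a+R\kappa\ge R^2/n$ and $a>0$
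imply $a+R\kappa>0$, and hence $f(x_0)<a$. Thus $f(x)=a$ for some $x$ with
$0<x<z$. Squaring, we get
\[
(4b-\kappa^2)\,x^2+2(2bR+a\kappa)\,x-a^2\ =\ 0\,.
\]
We have $\kappa^2\le(n-1)^2\sigma^2<4b$, so this equation has exactly one
positive root, namely
\[
x\ =\ \frac{a^2}{a\kappa+2A_+}\ =\ \frac{aA_-}{2ab+\kappa A_+}\,.
\]
The last equality follows from $A_+A_-=ab(a+R\kappa)>0$ and $A_+-A_-=2bR$. The
assertion is the inequality $z>x$.
\end{proof}

The condition $a>0$ is not printed in \cite[Theorem 4.2]{FK2}, but some such
condition is needed: the round sphere has $a=0$ and violates the strict
inequality. The bound is derived there by optimizing
\[
z\,(1+\kappa s+bs^2)\ \ge\ s\,(a-bRs)\qquad(s\ge0)\,,
\]
and the proof assumes that the optimal $s$ is positive. If $a\le0<R$, the
optimal value is $s=0$, and only Friedrich's inequality results. If
$a\le0$ and $R\le0$, then $a=A_+=0$ and the bound is undefined. Whatever the
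sign of $a$, the displayed family of inequalities also follows from Lemma
\ref{key2}, since $2s\sqrt{bz(z+R)}\le z+bs^2(z+R)$.

\end{document}
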